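\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[body={16cm,22cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bk}{\bar{k}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tSym}{\widetilde{\mathrm{Sym}}{}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
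\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Symmetric powers and central extensions]
{Brauer--Manin obstruction for symmetric powers\\ via central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cao and Zhou: if $X$ is a smooth quasi-projective geometrically integral variety over a number field, then the Brauer classes transferred from $X$ cut out the Brauer--Manin set of any resolution of a symmetric power of $X$. The proof has two steps, both about central extensions. The geometric step is a calculation in a wreath product. The arithmetic step rests on the existence of theta groups over number fields.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a number field. For a $k$-variety $Y$ and a subgroup $B\subset\Br(Y)$, write $Y(\RA_k)^B$ for the set of adelic points orthogonal to $B$ under the Brauer--Manin pairing. This set contains $Y(k)$, and for $B=\Br(Y)$ it is the Brauer--Manin set $Y(\RA_k)^{\Br}$. The pairing extends to zero-cycles. A conjecture of Colliot-Th\'el\`ene, Kato and Saito predicts that, on a smooth proper variety, it explains every failure of the Hasse principle and of weak approximation for zero-cycles; see \cite[Ch.~15]{CTS21}.

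Now let $X$ be smooth, quasi-projective and geometrically integral over $k$. Its effective zero-cycles of degree $n$ are the rational points of $\Sym^nX=X^n/S_n$. Fix a resolution $h\colon\tSym^nX\to\Sym^nX$, that is, a proper birational morphism with smooth integral source. The universal zero-cycle induces a transfer
\[
\tr_{X,\Br}\colon\Br(X)\to\Br(\tSym^nX),
\]
and one may ask whether the classes outside its image impose further conditions on zero-cycles.

When $X$ is projective and $\Pic(X_{\bk})$ is torsion free, Liang, Liu and Zhang \cite[Thm.~A]{LLZ26} showed that the two Brauer groups agree modulo constants. In general they do not. Cao and Zhou proved that the additional classes nevertheless give no additional obstruction.

\begin{thm}[{Cao--Zhou \cite[Thm.~1.4]{CZ26}}]\label{thm-main}
For every smooth quasi-projective geometrically integral variety $X$ over a number field $k$, every $n\geq1$ and every resolution $\tSym^nX$, one has
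\[
\tSym^nX(\RA_k)^{\Img(\tr_{X,\Br})}=\tSym^nX(\RA_k)^{\Br}.
\]
\end{thm}

The purpose of this article is to give a short proof of Theorem \ref{thm-main}. For its consequence for zero-cycles, see \cite[Cor.~1.5]{CZ26}.

\medskip

We deduce the theorem from a geometric statement and an arithmetic one. In both, $\Gamma=\Gal(\bk/k)$, a bar denotes base change to $\bk$, and $H^i(-)$ denotes \'etale or continuous group cohomology with coefficients in the group $\mu\subset\bk^\times$ of all roots of unity.

The geometric statement concerns the quotient stack $\CX=[X^n/S_n]$. Put $\pi=\pi_1(\bar X)$. The fundamental group of $\bar\CX$ is the wreath product $\pi^n\rtimes S_n$, and adding the coordinates defines a homomorphism
\[
\Sigma\colon\pi^n\rtimes S_n\to\pi^{\ab}.
\]
If $\dim X\geq 1$, then $\CX$ and $\tSym^nX$ have the same generic point. We call a class in $H^2(\CX)$ \emph{unramified} if its value at this point lies in $\Br(\tSym^nX)$, and likewise over $\bk$.

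\begin{thm}\label{thm-geom}
Assume that $n\geq2$ and $\dim X\geq1$. The homomorphism
\[
(\tr,\Sigma^*)\colon H^2(\bar X)\oplus H^2(\pi^{\ab})\to H^2(\bar\CX)
\]
is $\Gamma$-equivariant and injective, and its image is the group of unramified classes.
\end{thm}

The arithmetic statement disposes of the second summand. For a $k$-variety $Y$, put $H^2_1(Y)=\Ker(H^2(Y)\to H^2(\bar Y))$. For a finite $\Gamma$-module $A$, let $H^2(A)$ be the cohomology of the abelian group $A$ acting trivially on $\mu$; it is again a $\Gamma$-module.

\begin{prop}\label{prop-arith}
Let $Y$ be a geometrically connected $k$-variety, possibly singular, and let $(y_v)\in Y(\RA_k)$ be orthogonal to $H^2_1(Y)$. Let $A$ be a finite $\Gamma$-module, let $\phi\in\Hom(\pi_1(\bar Y),A)^\Gamma$ and let $c\in H^2(A)^\Gamma$. Then there is a class $\theta\in H^2(Y)$ such that $\bar\theta=\phi^*c$ and $\theta(y_v)=0$ for every place $v$.
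\end{prop}

The division into these two steps and the use of $\mu$ as coefficients are due to Cao and Zhou. Theorem \ref{thm-geom} is a version for $\CX$ of their Dold--Thom theorem \cite[Thm.~4.7, Cor.~4.11]{CZ26}, and Corollary \ref{cor-ground} follows their comparison of spectral sequences in \cite[Lem.~5.8]{CZ26}. We use none of their results, and both steps are proved differently.

Their geometric step uses the topological Dold--Thom theorem, a Lefschetz reduction to curves, and the fibration of the symmetric powers of a curve over its relative Picard scheme. We use a single commutation relation in a central extension of $\pi^n\rtimes S_n$, imposed by the diagonal. This way of exploiting unramifiedness is Bogomolov's \cite{Bog87}, and the calculation that follows is of a classical kind (compare \cite{Rea76}).

Their arithmetic step is a descent formula obtained from flasque resolutions, invariant Brauer subgroups and earlier descent theorems for tori. We construct $\theta$ directly, as the coboundary of an $A$-torsor in a theta group, that is, a central extension of $A$ by roots of unity. The torsor comes from classical descent \cite{CTS87,HS13,HSt12}, and we reprove the case we need. The main point is that the theta group can be defined over $k$ (Lemma \ref{lem-theta}), a fact for which we know no reference. Theta groups over non-closed fields are studied in \cite{MS21,Lag25}, and an analogous descent of invariant Brauer classes on tori is proved in \cite{Dem24,PS24}.

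Three other results are close to ours. Proposition \ref{prop-arith} is in the spirit of Creutz's theorem \cite{Cre20} that abelian varieties have no transcendental obstruction. Harpaz and Schlank \cite{HSc13} identified the Brauer--Manin obstruction with the \'etale homology obstruction, which suggests why a Dold--Thom theorem should lead to Theorem \ref{thm-main}. The parallel problem for Weil restrictions is treated by Zhang \cite{Zha26}.

Section \ref{sec-prelim} lists the standard facts that we use and sets up the transfer. Section \ref{sec-geom} proves Theorem \ref{thm-geom}. Section \ref{sec-arith} proves Proposition \ref{prop-arith} and then Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and standard facts}
We write $\Gamma_v\subset\Gamma$ for a decomposition group at $v$, and $\hat M=\Hom(M,\mu)$ for the dual of a finite $\Gamma$-module $M$. Cochains, homomorphisms and pairings on profinite groups are continuous. By Kummer theory, $H^2(F)=\Br(F)$ for every field $F\supset k$. For a smooth integral variety $Y$, the map $H^2(Y)\to\Br(Y)$ is surjective, and $\Br(Y)$ injects into the Brauer group of the function field. Class field theory gives $H^3(k,\mu)=H^3(k,\bk^\times)=0$; see \cite[\S I.4]{Mil06}.

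In (C1) and (C2), $Y$ is a connected variety or the quotient stack of one by a finite group.
\begin{enumerate}
\item[(C1)] The group $H^2(\pi_1(Y))$ is the subgroup of $H^2(Y)$ consisting of the classes killed by a finite \'etale cover. This follows from the Hochschild--Serre spectral sequence of the universal cover, whose $H^1$ vanishes.

\item[(C2)] If $Y$ is geometrically connected over $k$, then the Hochschild--Serre spectral sequence of $\bar Y\to Y$ and the vanishing of $H^3(k,\mu)$ give an exact sequence
\[
0\to H^1(k,H^1(\bar Y))\to H^2(Y)/\Img\Br(k)\to H^2(\bar Y)^\Gamma\xrightarrow{d_2}H^2(k,H^1(\bar Y)).
\]

\item[(C3)] Let $A$ be a profinite abelian group. Sending a central extension to its commutator pairing identifies $H^2(A)$ with the group of alternating pairings $A\times A\to\mu$. For finite $A$ this holds because $H_2(A,\BZ)=\wedge^2A$ and $\mu$ is divisible \cite[\S V.6]{Bro82}; the general case is a direct limit.

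\item[(C4)] The group $\pi$ is topologically finitely generated, and $\pi_1(\bar X^n)=\pi^n$. A class in $H^2(\bar X^n)$ that vanishes on the $n$ coordinate axes through a point is killed by a finite \'etale cover.
\end{enumerate}
Fact (C4) follows by comparison with $X(\BC)$. For its last assertion, view the class as a homomorphism $H_2(X(\BC)^n,\BZ)\to\mu$. By the K\"unneth formula, the source is the direct sum of the groups $H_2$ of the axes and of one copy of $H_1(X(\BC),\BZ)^{\otimes2}$ for each pair of factors. So the class is a sum of cup products of degree one classes with finite coefficients, and those die on a finite cover.

\subsection{Arithmetic duality}
Let $M$ be a finite $\Gamma$-module. We use three parts of the duality theory of Poitou and Tate.
\begin{enumerate}
\item[(D1)] Let $\xi\in Z^2(\Gamma,M)$, and suppose that $\xi|_{\Gamma_v}=da_v$ for each $v$. For each everywhere locally trivial $t\in Z^1(\Gamma,\hat M)$, choose $\eta\in C^2(\Gamma,\mu)$ with $d\eta=\xi\cup t$. If $\sum_v\inv_v(a_v\cup t-\eta)=0$ for all such $t$, then $\xi$ is a coboundary. Indeed, up to sign, the sum is the perfect Poitou--Tate pairing \cite[Thm.~3.1]{Tat63}, \cite[Thm.~I.4.10]{Mil06}.

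\item[(D2)] Let $a_v\in H^1(k_v,M)$ be classes, almost all unramified. If $\sum_v\inv_v(a_v\cup t)=0$ for all $t\in H^1(k,\hat M)$, then $(a_v)$ comes from $H^1(k,M)$ \cite[Thm.~I.4.10]{Mil06}.

\item[(D3)] Put $R=\RA_k\otimes_k\bk$, and let $C=R^\times/\bk^\times$ be the id\`ele class module. A class $\xi\in H^2(k,M)$ is zero if $f_*\xi=0$ in $H^2(k,C)=\mathbb{Q}/\BZ$ for all $f\in\Hom_\Gamma(M,C)$. Indeed, $\Hom_\Gamma(M,C)$ surjects onto the dual of $H^2(k,M)$ \cite[Thm.~I.4.6(b)]{Mil06}.
\end{enumerate}

\subsection{The quotient stack and the transfer}\label{subsec-transfer}
Write $V=\tSym^nX$. Theorem \ref{thm-main} is clear if $\dim X=0$, since then $V=\Spec k$. It is also clear if $n=1$, since then $\Br(V)=\Br(X)$ by purity. \emph{From now on, $n\geq2$ and $\dim X\geq1$.}

Let $S_{n-1}\subset S_n$ be the stabilizer of $1$. Put $K=k(V)=k(X^n)^{S_n}$ and $K'=k(X^n)^{S_{n-1}}$. The field $K'$ is the function field of the universal zero-cycle $X\times\Sym^{n-1}X$, so the transfer is given by
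\[
\tr_{X,\Br}(\beta)=\Cores_{K'/K}(\pr_1^*\beta)\in\Br(V)\subset\Br(K).
\]
This formula can serve as the definition. Since $X\times\Sym^{n-1}X\to\Sym^nX$ is finite, a valuation of $K'$ above a prime divisor of $V$ has a centre on $X$, so the corestriction has no residues on $V$.

On the stack we have the finite \'etale map $q\colon[X^n/S_{n-1}]\to\CX$ and the first projection $r\colon[X^n/S_{n-1}]\to X$. Define
\[
\tr=q_*r^*\colon H^i(X)\to H^i(\CX),
\]
and likewise over $\bk$. These maps come from a morphism of complexes of $\Gamma$-modules, so they are compatible with (C2). The pullback of $\tr b$ to $X^n$ is $\sum_j\pr_j^*b$.

Write $u_K\in\Br(K)$ for the generic value of a class $u\in H^2(\CX)$. There are two evident sources of unramified classes, over $k$ and over $\bk$. If $b\in H^2(X)$ has image $\beta\in\Br(X)$, then $(\tr b)_K=\tr_{X,\Br}(\beta)$. If $p\colon\CX\to\Sym^nX$ is the natural map and $\theta\in H^2(\Sym^nX)$, then $(p^*\theta)_K$ is the image of $h^*\theta$ in $\Br(V)$.

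\begin{lem}\label{lem-lift}
Every element of $\Br(V)$ equals $u_K$ for some $u\in H^2(\CX)$.
\end{lem}

\begin{proof}
Let $P\subset X^n$ be the domain of definition of the rational map $X^n\dashrightarrow V$. It is $S_n$-stable, and its complement has codimension at least $2$ because $h$ is proper. By purity \cite[\S VI.5, Lem.~VI.9.1]{Mil80}, we have $H^i(X^n)=H^i(P)$ for $i\leq2$. The Hochschild--Serre spectral sequence for $S_n$ then gives $H^2(\CX)=H^2([P/S_n])$. Now lift the given element to $H^2(V)$ and pull it back to $[P/S_n]$.
\end{proof}

\section{Dold--Thom theorem via wreath products}\label{sec-geom}

Fix $o\in X(\bk)$ and use $(o,\dots,o)$ as base point, so that $G\coloneqq\pi_1(\bar\CX)=\pi^n\rtimes S_n$. For $g\in\pi$, let $g_i\in G$ be the copy of $g$ in the $i$-th factor. The map $\iota\colon\bar X\to\bar\CX$ given by $x\mapsto(x,o,\dots,o)$ induces $g\mapsto g_1$. Since $\tr b$ pulls back to $\sum_j\pr_j^*b$, we have
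\begin{equation}\label{eq-retract}
\iota^*\circ\tr=\mathrm{id}\quad\text{on }H^i(\bar X)\text{ for }i>0.
\end{equation}

\subsection{The sum map and the diagonal}

\begin{lem}\label{lem-sum}
Let $m\geq1$ and $A=\pi^{\ab}/m$. There is a $\Gamma$-invariant homomorphism $\phi\colon\pi_1(\Sym^n\bar X)\to A$ whose pullback to $G$ is $\Sigma$ modulo $m$. In particular, $\Sigma^*\colon H^2(\pi^{\ab})\to H^2(\bar\CX)$ is $\Gamma$-equivariant and takes unramified values.
\end{lem}

\begin{proof}
Let $Z\to\bar X$ be an $A$-torsor, and let $N$ be the kernel of the sum map $A^n\rtimes S_n\to A$. Suppose that $((a_i),s)$ fixes a point of $Z^n$. Then the sum of the $a_i$ over any cycle of $s$ fixes a point of $Z$, hence is zero. So all stabilizers lie in $N$, and $Z^n/N\to\Sym^n\bar X$ is an \'etale $A$-torsor. This construction commutes with Galois conjugation. Apply it to the torsor given by $\pi\to A$, whose class is $\Gamma$-invariant. The last assertion follows because $H^2(\pi^{\ab})=\varinjlim_mH^2(\pi^{\ab}/m)$.
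\end{proof}

We test unramifiedness only along the diagonal. Let $Z$ be either $X$ or a connected finite \'etale Galois cover of $\bar X$. The fixed locus of $\tau=(1\,2)$ in $Z^n$ is the smooth geometrically integral subvariety $\Delta=\{z_1=z_2\}$. The order of vanishing along $\Delta$ is a discrete valuation $w$ of the function field of $Z^n$. Its residue field is the function field of the projectivized normal bundle of $\Delta$. Let $\nu$ be the normalized restriction of $w$ to the function field of $V$ (respectively $\bar V$). Then:
\begin{enumerate}
\item[(V1)] $\tau$ lies in the inertia group of $w$, because it acts on the normal bundle by $-1$;
\item[(V2)] $\nu$ has a centre on $V$ (respectively $\bar V$), because it has one on the symmetric power and $h$ is proper.
\end{enumerate}

\begin{lem}\label{lem-commute}
Let $1\to\mu\to\tilde G\to G\to1$ be a central extension whose class $u\in H^2(G)\subset H^2(\bar\CX)$ is unramified. If an element of $G$ commutes with a transposition of $S_n$, then their lifts to $\tilde G$ commute.
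\end{lem}

\begin{proof}
By conjugation we may assume that the transposition is $\tau$. Choose a finite quotient $Q$ of $\pi$ such that $u$ is inflated from $G_Q=Q^n\rtimes S_n$; it suffices to prove the assertion in $G_Q$. Let $Z\to\bar X$ be the cover with group $Q$, so that $G_Q=\Gal(\bk(Z^n)/\bk(V))$. The centralizer of $\tau$ preserves the fixed locus $\Delta$, so it lies in the decomposition group of $w$.

The completion of $\bk(V)$ at $\nu$ has the form $\kappa((T))$ with $\kappa\supset\bk$. Its absolute Galois group is $\hat\BZ\times\Gamma_\kappa$, where $\Gamma_\kappa$ is that of $\kappa$. This group maps onto the decomposition group of $w$, and $\hat\BZ$ maps onto the inertia group, which contains $\tau$ by (V1). By (V2), the image of $u$ in $\Br(\kappa((T)))$ comes from $\Br(\kappa[[T]])=\Br(\kappa)$. Hence the pullback of the extension to $\hat\BZ\times\Gamma_\kappa$ is inflated from $\Gamma_\kappa$. In such an extension, the lifts of elements of $\hat\BZ$ are central.
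\end{proof}

\subsection{Proof of Theorem \ref{thm-geom}}
Let $u\in H^2(G)$, with central extension $\tilde G$. For $g,g'\in\pi$, the elements $g_1$ and $g'_2$ of $G$ commute. Let $e_u(g,g')\in\mu$ be the commutator of their lifts. Then $e_u$ is a bimultiplicative pairing on $\pi^{\ab}$, and $e_{u+u'}=e_ue_{u'}$. We record two cases.
\begin{enumerate}
\item[(a)] If $b\in H^2(\pi)$, then $\tr b\in H^2(G)$ by (C1). Its restriction to $\pi^n$ is $\sum_j\pr_j^*b$, so $e_{\tr b}=1$.
\item[(b)] If $c\in H^2(\pi^{\ab})$, then $e_{\Sigma^*c}$ is the commutator pairing of $c$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-geom}]
By \S\ref{subsec-transfer} and Lemma \ref{lem-sum}, the map $(\tr,\Sigma^*)$ is equivariant and takes unramified values. Suppose that $\tr b+\Sigma^*c=0$. By \eqref{eq-retract}, the class $b=-\iota^*\Sigma^*c$ lies in $H^2(\pi)$. Then (a), (b) and (C3) give $c=0$, and so $b=0$. This proves injectivity.

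Now let $u\in H^2(\bar\CX)$ be unramified. We reduce it to zero by subtracting classes in the image.

\emph{Step 1: reduction to $u\in H^2(G)$.} Subtracting $\tr\iota^*u$, we may assume that $\iota^*u=0$. The pullback of $u$ to $\bar X^n$ is $S_n$-invariant, so it vanishes on all the axes through $(o,\dots,o)$. By (C4) and (C1), we have $u\in H^2(G)$.

\emph{Step 2: reduction to $e_u=1$.} Let $g\in\pi$, and let $x,\tilde\tau\in\tilde G$ be lifts of $g_1,\tau$. Then $y=\tilde\tau x\tilde\tau^{-1}$ lifts $g_2$. Conjugation by $\tilde\tau$ exchanges $x$ and $y$, since $\tilde\tau^2$ is central. It fixes $xy$ by Lemma \ref{lem-commute}. Thus $xy=yx$, which says that $e_u$ is alternating. By (C3) and (b), we can subtract a class $\Sigma^*c$ to get $e_u=1$. Subtracting $\tr\iota^*u$ once more and using (a), we arrive at
\[
u\in H^2(G),\qquad e_u=1,\qquad\iota^*u=0.
\]

\emph{Step 3: the extension $\tilde G$ now splits.} We first lift $S_n$, by choosing lifts $t_i$ of the transpositions $(i\ \,i+1)$. As $\mu$ is divisible, we can take $t_1^2=1$. Choose the others successively so that $t_it_{i+1}t_i=t_{i+1}t_it_{i+1}$. This is possible because multiplying $t_{i+1}$ by $\zeta\in\mu$ multiplies the two sides by $\zeta$ and $\zeta^2$. These relations make the $t_i$ conjugate to each other, so $t_i^2=1$ for all $i$. For $|i-j|\geq2$, the lifts $t_i$ and $t_j$ commute by Lemma \ref{lem-commute}. The Coxeter relations therefore hold, and we may regard $S_n$ as a subgroup of $\tilde G$.

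Since $\iota^*u=0$, the map $g\mapsto g_1$ lifts to a homomorphism $\lambda_1\colon\pi\to\tilde G$. By Lemma \ref{lem-commute}, its image commutes with the transpositions that fix $1$, hence with $S_{n-1}$. So, for $s\in S_n$, the homomorphism $\lambda_i=s\lambda_1s^{-1}$ depends only on $i=s(1)$. The $\lambda_i$ are permuted by $S_n$, and their images commute pairwise because $e_u=1$. Together with $S_n$ they define a splitting $\pi^n\rtimes S_n\to\tilde G$. Hence $u=0$.
\end{proof}

\subsection{Passage to the ground field}

\begin{cor}\label{cor-ground}
Let $u\in H^2(\CX)$ be unramified, and suppose that $\bar u=\tr b$ for some $b\in H^2(\bar X)$. Then $u_K\in\Img(\tr_{X,\Br})+\Img\Br(k)$.
\end{cor}

\begin{proof}
Let $\sgn\in H^1(\CX,\BZ/2)$ be the class given by the sign of $S_n$. A character of $G$ that vanishes on the first factor $\pi$ factors through $S_n$. So \eqref{eq-retract} gives a decomposition of $\Gamma$-modules
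\begin{equation}\label{eq-H1}
H^1(\bar\CX)=\tr H^1(\bar X)\oplus(\mu_2\otimes\sgn),
\end{equation}
with $\tr$ injective. We compare the sequences (C2) for $X$ and $\CX$. The class $b$ is $\Gamma$-invariant because $\tr$ is injective on $H^2(\bar X)$. We have $\tr(d_2b)=d_2\bar u=0$, so $d_2b=0$ by \eqref{eq-H1}. Hence $b$ lifts to $H^2(X)$, and after subtracting the transfer of a lift we may assume that $\bar u=0$.

Modulo constants, $u$ now lies in $H^1(k,H^1(\bar\CX))$. By \eqref{eq-H1}, after subtracting a further transfer and a constant, we have $u=\delta\cup\sgn$ with $\delta\in H^1(k,\mu_2)=k^\times/k^{\times2}$. Thus $u_K$ is the quaternion class $(\delta,D)$, where $K(\sqrt D)\subset k(X^n)$ is the field fixed by the even permutations.

Consider $w$ and $\nu$ for $Z=X$. Since $\tau$ is odd, (V1) shows that $\nu(D)$ is odd. The residue of $u_K$ at $\nu$ is therefore $\delta$, and by (V2) it is trivial. But $k$ is algebraically closed in the residue field of $w$. So $\delta$ is a square in $k$, and $u=0$.
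\end{proof}

\section{Theta groups and proof of Theorem \ref{thm-main}}\label{sec-arith}

\subsection{Theta groups over number fields}

\begin{lem}\label{lem-theta}
Let $A$ be a finite $\Gamma$-module killed by $m$, and let
\[
1\to\mu_m\to\Theta\to A\to1
\]
be a central extension of abstract groups whose class in $H^2(A,\mu_m)$ is $\Gamma$-invariant. Then $\Gamma$ acts continuously on the group $\Theta$, compatibly with its actions on $\mu_m$ and $A$.
\end{lem}

\begin{proof}
Let $E$ be the group of pairs $(\varphi,\sigma)\in\Aut(\Theta)\times\Gamma$ such that $\varphi$ preserves $\mu_m$ and acts as $\sigma$ on both $\mu_m$ and $A$. The invariance of the class means that $E\to\Gamma$ is surjective. The kernel consists of the automorphisms $x\mapsto\chi(x)x$ with $\chi\in\Hom(A,\mu_m)=\hat A$. We have to split the extension of profinite groups
\[
1\to\hat A\to E\to\Gamma\to1.
\]
Choose a continuous set-theoretic section $\sigma\mapsto\tilde\sigma$, and write $\tilde\sigma\tilde\rho=\xi(\sigma,\rho)\widetilde{\sigma\rho}$ with $\xi\in Z^2(\Gamma,\hat A)$. By (D3), it suffices to show that $f\circ\xi$ is a coboundary for every $f\in\Hom_\Gamma(\hat A,C)$, where $C=R^\times/\bk^\times$.

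For a finite group $H$, let $H(R)\supset H$ be the group of locally constant functions $\Spec R\to H$. Then $\Theta(R)$ is a central extension of $A(R)=\Hom(\hat A,R^\times)$ by $\mu_m(R)=R^\times[m]$. Let $(\varphi,\sigma)\in E$ act on $\Theta(R)$ through $\varphi$ on $\Theta$ and $\sigma$ on $R$. This action has open stabilizers, and it induces the Galois actions on $A(R)$ and $\mu_m(R)$.

As $\bk^\times$ is divisible, $f$ lifts to an element $a\in\Hom(\hat A,R^\times)=A(R)$. As $f$ is equivariant, $\Gamma$ fixes $a$ modulo $\Hom(\hat A,\bk^\times)=A$. Lift $a$ to $\tilde a\in\Theta(R)$. For each $\epsilon\in E$ we then have an equality of cosets
\[
\epsilon(\tilde a)\,\Theta=z(\epsilon)\,\tilde a\,\Theta
\]
for a unique $z(\epsilon)\in\mu_m(R)/\mu_m\subset C$. By uniqueness, $z\colon E\to C$ is a continuous $1$-cocycle. An element $\chi\in\hat A$ multiplies $\tilde a$ by $a(\chi)$, so $z(\chi)=f(\chi)$. Applying $z$ to the equation that defines $\xi$, we obtain
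\[
z(\tilde\sigma)\cdot\sigma z(\tilde\rho)=f(\xi(\sigma,\rho))\cdot z(\widetilde{\sigma\rho}).
\]
Thus $f\circ\xi$ is a coboundary.
\end{proof}

\subsection{Descent}
The next lemma is classical (compare \cite{CTS87,HS13,HSt12}). We include the proof because our variety may be singular and non-proper.

\begin{lem}\label{lem-descent}
Let $Y$, $(y_v)$, $A$ and $\phi$ be as in Proposition \ref{prop-arith}. There is a class $\psi\in H^1(Y,A)=H^1(\pi_1(Y),A)$ such that $\bar\psi=\phi$ and $\psi(y_v)=0$ for every $v$.
\end{lem}

\begin{proof}
Choose a continuous set-theoretic section $\sigma\mapsto\tilde\sigma$ of $\pi_1(Y)\to\Gamma$ with $\tilde1=1$. Extend $\phi$ to a cochain $a\colon\pi_1(Y)\to A$ by setting $a(g\tilde\sigma)=\phi(g)$ for $g\in\pi_1(\bar Y)$. Since $\phi$ is invariant, $da$ is the inflation of a cocycle $\xi\in Z^2(\Gamma,A)$. Let $a_v$ be the pullback of $a$ along the map $\Gamma_v\to\pi_1(Y)$ given by $y_v$. Then $da_v=\xi|_{\Gamma_v}$.

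For $t\in Z^1(\Gamma,\hat A)$, choose $\eta\in C^2(\Gamma,\mu)$ with $d\eta=\xi\cup t$. The cochain $a\cup t-\eta$ on $\pi_1(Y)$ is a cocycle. It is constant on $\pi_1(\bar Y)$, so its class lies in $H^2_1(Y)$. The hypothesis on $(y_v)$ gives
\begin{equation}\label{eq-orth}
\sum_v\inv_v(a_v\cup t-\eta)=0.
\end{equation}
By (D1), $\xi$ is a coboundary. After subtracting from $a$ a cochain inflated from $\Gamma$, we may therefore assume that $a$ is a cocycle extending $\phi$, and take $\eta=0$. The classes of the $a_v$ are almost all unramified, because $(y_v)$ is adelic. By \eqref{eq-orth} and (D2), they come from a class $a_0\in H^1(k,A)$. Take $\psi=[a]-a_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-arith}]
Since $H^2(A)^\Gamma=\varinjlim_mH^2(A,\mu_m)^\Gamma$, the class $c$ comes from $H^2(A,\mu_m)^\Gamma$ for some $m$ that kills $A$. By Lemma \ref{lem-theta}, it is represented by a central extension $1\to\mu_m\to\Theta\to A\to1$ of groups with $\Gamma$-action. This gives a connecting map of pointed sets \cite[\S I.5.7]{Ser97}
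\[
\partial\colon H^1(\pi_1(Y),A)\to H^2(\pi_1(Y),\mu_m).
\]
Let $\psi$ be as in Lemma \ref{lem-descent}, and let $\theta\in H^2(Y)$ be the image of $\partial\psi$. The map $\partial$ commutes with pullback to $\pi_1(\bar Y)$ and to $\Gamma_v$. The group $\pi_1(\bar Y)$ acts trivially on $\Theta$, so $\bar\theta=\partial\phi=\phi^*c$. Finally, $\theta(y_v)=\partial(\psi(y_v))=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-main}]
One inclusion is obvious. For the other, let $(x_v)\in V(\RA_k)$ be orthogonal to $\Img(\tr_{X,\Br})$. By reciprocity it is orthogonal to
\[
B=\Img(\tr_{X,\Br})+\Img\Br(k).
\]
Put $Y=\Sym^nX$ and $y_v=h(x_v)$. For every $\theta\in H^2(Y)$, the class $p^*\theta$ is unramified, and $(p^*\theta)_K\in\Br(V)$ takes the value $\theta(y_v)$ at $x_v$. If $\bar\theta=0$, then $(p^*\theta)_K\in B$ by Corollary \ref{cor-ground}. Hence $(y_v)$ is orthogonal to $H^2_1(Y)$.

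Let $\alpha\in\Br(V)$. By Lemma \ref{lem-lift}, we have $\alpha=u_K$ for some $u\in H^2(\CX)$. By Theorem \ref{thm-geom},
\[
\bar u=\tr b+\Sigma^*c
\]
for a unique pair $(b,c)$, and uniqueness forces $c$ to be $\Gamma$-invariant. So $c$ comes from $H^2(A)^\Gamma$ for some $A=\pi^{\ab}/m$. Apply Proposition \ref{prop-arith} with the homomorphism $\phi$ of Lemma \ref{lem-sum}. We obtain $\theta\in H^2(Y)$ with $p^*\bar\theta=\Sigma^*c$ and $\theta(y_v)=0$ for all $v$.

The class $u-p^*\theta$ is unramified and equals $\tr b$ over $\bk$. By Corollary \ref{cor-ground}, we get $\alpha-(p^*\theta)_K\in B$. Therefore
\[
\sum_v\inv_v\alpha(x_v)=\sum_v\inv_v\theta(y_v)=0.\qedhere
\]
\end{proof}

\bigskip

\textbf{AI Declaration.} This article was written by an AI system.

\end{document}
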